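# Importance sampling with bounded relative error for upper tails in dense Erdős–Rényi random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a dense Erdős–Rényi graph contains too many copies of a fixed graph decays like $e^{-cn^2}$. Importance sampling schemes for it have been judged by asymptotic optimality, which tolerates a relative error as large as $e^{o(n^2)}$. We construct an unbiased estimator with bounded relative error and polynomial expected running time. It works for every subgraph, every fixed edge probability and every threshold bounded away from the maximum. This includes the replica breaking phase and all critical points. The algorithm also samples from the conditioned graph. Its tilt is a mixture of Gibbs measures in which every vertex has its degrees into a few classes pinned.

## 1. Introduction

This paper is about computing the probability that an Erdős–Rényi graph contains far too many copies of a given subgraph. We identify a simple graph on $[n]$ with a vector $x\in\Omega_n=\{0,1\}^{\binom n2}$, or with its adjacency matrix. For fixed $p\in(0,1)$, let $\mathbb P_{n,p}$ be the law of $\mathcal G_{n,p}$, and put $h=\log\frac p{1-p}$. Fix a graph $H$ with $v$ vertices and $\ell\ge1$ edges, and set
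$$\tau(x)=n^{2-v}\sum_{\varphi:V(H)\hookrightarrow[n]}\ \prod_{uw\in E(H)}x_{\varphi(u)\varphi(w)} .$$
This is the number of labelled copies of $H$, scaled so that one edge changes it by $O(1)$. Our object is
$$\mu_n=\mathbb P_{n,p}(\tau\ge k),\qquad k\approx t^\ell n^2,\quad t<1 .$$

Following Chatterjee and Dey [8], Chatterjee and Varadhan [10] expressed $\lim n^{-2}\log\mu_n$ as a variational problem over graphons. In the *replica symmetric* phase its minimizer is constant, and for regular $H$ this phase was determined by Lubetzky and Zhao [21]. In the *replica breaking* phase, Lim, Im, Kim, Nam and Yang [19] found two-block minimizers near the phase boundary. These results give $\mu_n$ up to a factor $e^{o(n^2)}$.

Bhamidi, Hannig, Lee and Nolen [5] asked whether $\mu_n$ can be estimated efficiently, and whether this is possible for all $(p,t)$. We answer both questions affirmatively.

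### 1.1. Importance sampling and bounded relative error

An importance sampling scheme produces a random graph $X$ and a weight $Y\geq0$ with $\mathbb EY=\mu_n$. It is *asymptotically optimal* if $\mathbb EY^2\le e^{o(n^2)}\mu_n^2$, and has *bounded relative error* if $\mathbb EY^2=O(\mu_n^2)$. For triangles, asymptotically optimal tilts are given in [5] for the replica symmetric phase and part of the replica breaking phase. That guarantee does not give a polynomial bound on the number of samples. It also leaves aside the cost of sampling from the tilt and normalizing it.

**Theorem 1.1.** *Fix $H$, $p\in(0,1)$ and $t_*\in(p,1)$. There are a constant $C$ and a randomized algorithm with the following property. Given $n\ge2$, $k\in[0,t_*^\ell n^2]$ and $\varepsilon\in(0,1)$, it runs in expected time at most $n^C\varepsilon^{-2}$ and returns $X\in\Omega_n$ and $Y\ge0$ such that*

*(a) $\mathbb E[Yf(X)]=\mathbb E_{n,p}[f\,\mathbf 1_{\{\tau\ge k\}}]$ for every $f:\Omega_n\to\mathbb R$, and in particular $\mathbb EY=\mu_n$;*

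*(b) $\operatorname{Var}Y\le\varepsilon^2\mu_n^2$;*

*(c) if $\mu_n>0$, the law of $X$ is within $\varepsilon$ of $\mathbb P_{n,p}(\,\cdot\mid\tau\ge k)$ in total variation.*

Stopping long runs and taking medians gives a fully polynomial randomized approximation scheme for $\mu_n$. Time is counted in real arithmetic operations, including exponentials and biased coin flips. No uniqueness or nondegeneracy of the minimizers is assumed.

The exponent $C$ comes from a compactness argument, so we make no claim about practical speed. We do not decide whether the minimizers always have two blocks, as asked in [21].

### 1.2. Pinned tilts

Exponential random graphs with nonnegative subgraph weights look like constant graphons [9], so they cannot serve as tilts in the replica breaking phase. Their Glauber dynamics can be exponentially slow [4], although they can be sampled from a suitable start at noncritical low temperatures [7]. Eldan and Gross [12] showed that general exponential random graphs are close to mixtures of block models, but not at the multiplicative precision needed here. Jenssen, Perkins, Potukuchi and Simkin [15] gave counting algorithms for a different rare event, triangle-freeness near $p=n^{-1/2}$.

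Our construction has three steps.

1. We label vertices by their adjacencies to a few anchor vertices, and observe each degree into each label class with Gaussian noise of size $\sqrt n$. Given these data, the graph has a nearly concave Hamiltonian and its Glauber dynamics mixes rapidly.
2. There are $e^{\Theta(n\log n)}$ possible observations. We show that, up to a bounded factor, the normalizing constant depends on a cluster of nearby observations only through finitely many power sums.
3. We show that the observations typically form a bounded number of clusters. Polynomially many strata then suffice, and each can be sampled by dynamic programming.

Several ingredients are borrowed. Conditioning on a Gaussian observation is the idea behind [3, 11, 17], and partitioning by random neighbourhoods appears in [23]. The spectral gap is proved by the Bochner method [6], recently applied to Ising models in [14, 24]. Normalizing constants are estimated by annealed importance sampling [22].

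We also need the minimizers to be step functions. Results of this kind appear in [16] for star constraints and in [1] for almost all values of equality constraints. We need every parameter value, so we include a proof.

**Organization of the paper.** Section 2 collects what we need from large deviations and studies the equation satisfied by the rows of a minimizer. Section 3 treats Gibbs measures with nearly concave Hamiltonians. Section 4 constructs the tilt and proves Theorem 1.1. Two auxiliary proofs are in Appendix A.

Constants $C,c>0$ never depend on $n$ or $k$. We assume that $n$ is large, since bounded $n$ can be handled by enumeration. We write $\sigma(z)=1/(1+e^{-z})$.

## 2. Large deviations and the row equation

### 2.1. Large deviations for Erdős–Rényi random graphs

Let $\mathcal T(W)$ be the homomorphism density of $H$ in a graphon $W$, and put
$$I_p(u)=u\log\frac up+(1-u)\log\frac{1-u}{1-p},\qquad \mathcal I_p(W)=\frac12\iint I_p(W).$$
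Matrices are identified with step graphons, so $\tau=n^2\mathcal T+O(n)$. Graphons form a compact space under the cut distance $\delta_\square$, and $\mathcal T$ is continuous [20]. The function $\mathcal I_p$ is lower semicontinuous, and $\mathcal G_{n,p}$ satisfies the large deviation principle with speed $n^2$ and rate $\mathcal I_p$ [10]. The operator norm of a symmetric kernel bounded by $1$ satisfies $\|W\|_\square\le\|W\|\le(4\|W\|_\square)^{1/4}$ [20].

Let $\phi(t)=\min\{\mathcal I_p(W):\mathcal T(W)\ge t^\ell\}$, and let $\mathcal K$ be the set of all minimizers for all $t\in[0,t_*]$.

**Lemma 2.1.** *The set $\mathcal K$ is compact. For each $\eta>0$ and large $n$, uniformly in $k$,*
$$\mathbb P_{n,p}\big(\delta_\square(x,\mathcal K)>\eta\mid\tau\ge k\big)\le e^{-n}.$$

**Lemma 2.2.** *There is $\beta_*>0$ such that $\mathbb E_{n,p}\,e^{-\beta_*(k-\tau)_+}\le C\mu_n$, uniformly in $k$.*

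### 2.2. The row equation

The contribution to $\mathcal T(W)$ of a new vertex with row $r\in L^\infty[0,1]$ is
$$\Theta_W(r)=\sum_{u\in V(H)}\int\prod_{w\sim u}r(z_w)\prod_{ww'\in E(H-u)}W(z_w,z_{w'})\prod_{w\ne u}dz_w .$$
Let $P_W(r)\in L^\infty$ be the $L^2$ gradient of this polynomial. For complex $r,r'$ bounded by $1$, and for a matrix $x$ with rows $x_i$,
$$\|P_W(r)-P_W(r')\|_\infty\le C\|r-r'\|_1,\qquad \partial_{ij}\tau(x)=P_x(x_i)(j)+O(1/n).\tag{2.1}$$

We use the usual *replacement estimate*. In an integral of this kind, replace $W$ by another graphon $B$ on one edge $ww'$. With the other variables fixed, the error is $\langle f,(W-B)g\rangle$, where $f$ and $g$ collect the other factors depending on $z_w$ and $z_{w'}$. Replacing the edges one at a time gives, for $|r|\le1$,
$$\|P_W(r)-P_B(r)\|_2+\|P_W'(r)-P_B'(r)\|_{L^2\to L^2}\le C\|W-B\|.\tag{2.2}$$

**Proposition 2.3.** *Every $W\in\mathcal K$ is a step function with finitely many steps.*

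**Proposition 2.4.** *There are $\eta>0$ and $M\in\mathbb N$ with the following property. If $\delta_\square(U,\mathcal K)\le\eta$, $\beta\in[0,\beta_*]$ and $0<\epsilon\le\eta$, then the functions $r:[0,1]\to[0,1]$ with*
$$\|r-\sigma(h+\beta P_U(r))\|_2\le\epsilon\tag{2.3}$$
*are covered by $M$ balls in $L^2$ of radius $C\epsilon^{1/M}$.*

### 2.3. Proofs of results

*Proof of Lemma 2.1.* The function $\phi$ is left continuous by compactness and lower semicontinuity. A minimizer $W$ with $t<1$ is not identically $1$, so $W+\epsilon(1-W)$ has strictly larger density. This gives right continuity. Hence $\mathcal K$ is closed.

Now take a sequence with $k/n^2\to t^\ell$. By continuity of $\phi$, $\mu_n\ge e^{-n^2(\phi(t)+o(1))}$. The infimum of $\mathcal I_p$ over the closed set $\{\mathcal T\ge t^\ell-\epsilon,\ \delta_\square(\cdot,\mathcal K)\ge\eta\}$ tends to a limit strictly above $\phi(t)$ as $\epsilon\to0$. The large deviation upper bound gives the claim along the sequence, and uniformity follows by passing to subsequences. ∎

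*Proof of Lemma 2.2.* Put $c_0=p^{\ell-1}$, and let $\mathcal U$ be the increasing event that $\partial_e\tau\ge c_0$ for every pair $e$. The bounded differences inequality gives $\mathbb P(\mathcal U)\ge\frac12$. By Harris's inequality, $\mathbb P(\mathcal U,\tau\ge s)\ge\frac12\mathbb P(\tau\ge s)$.

Let $s\le k$. A graph in $\mathcal U$ with $s\le\tau<s+c_0$ has at least $cn^2$ non-edges, because $t_*<1$. Adding any of them yields $\tau\ge s+c_0$ and multiplies the probability by $e^h$. Each resulting graph arises at most $n^2$ times. Hence $\mathbb P(\tau\ge s)\le C_0\,\mathbb P(\tau\ge s+c_0)$. Iterate this bound and choose $\beta_*$ with $e^{\beta_*c_0}=2C_0$. ∎

*Proof of Proposition 2.3.* For $t\le p$ the minimizer is the constant $p$, so let $t>p$. Comparison with $\max(W,p)$ shows that $W\ge p$. Choose a symmetric set $E$ of positive measure on which $W\le1-c$. The derivative of $\mathcal T$ at $W$ in the direction $\mathbf 1_E$ is positive. So there is $\beta\ge0$ for which $\mathcal L=\mathcal I_p-\beta\mathcal T$ has derivative zero in this direction.

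Suppose a graphon $W'$ differs from $W$ on a set of measure $O(\epsilon)$. We can restore the value of $\mathcal T$ by adding a constant of size $O(\epsilon)$ on $E\cap\{W'=W\}$. By the choice of $\beta$, this changes $\mathcal L$ by $O(\epsilon^2)$. Minimality therefore gives $\mathcal L(W')\ge\mathcal L(W)-O(\epsilon^2)$.

Put $\Phi(r)=\beta\Theta_W(r)-\int I_p(r)$. Replacing the rows indexed by a set $S$ of measure $\epsilon$ by a fixed $r$, off $S\times S$, changes $\mathcal L$ by
$$\int_S\big(\Phi(W(z,\cdot))-\Phi(r)\big)\,dz+O(\epsilon^2).$$
Thus almost every row of $W$ belongs to the set $\mathcal M$ of maximizers of $\Phi$. Since $W$ is symmetric, it suffices to show that $\mathcal M$ is finite.

Modifying $r\in\mathcal M$ on small sets shows that
$$r=\sigma(h+\beta P_W(r)),\tag{2.4}$$
so $p\le r\le1-c$. If a sequence in $\mathcal M$ converges weak-$*$, its images under $P_W$ converge pointwise. By (2.4) the sequence converges in $L^1$, and then by (2.1) in $L^\infty$. So $\mathcal M$ is compact in $L^\infty$.

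Fix $r\in\mathcal M$ and put $\rho=r(1-r)$. The operator $P_W'(r)$ has a bounded symmetric kernel. This kernel is zero if $H$ has maximum degree one, and bounded below by a positive constant otherwise. Maximality gives $\beta\rho^{1/2}P_W'(r)\rho^{1/2}\preceq I$. By the Perron–Frobenius theorem, the null space of $I-\beta\rho P_W'(r)$ is trivial or spanned by a positive function $\varphi$. This operator is Fredholm of index zero on $L^\infty$, since an operator with bounded kernel has compact square.

If the null space is trivial, $r$ is an isolated solution of (2.4). Otherwise the Lyapunov–Schmidt reduction places all nearby solutions on an analytic arc through $r$ with tangent $\varphi$, as the zeros of a scalar analytic function. If $r$ is an accumulation point of $\mathcal M$, the whole arc solves (2.4). Then $\Phi$ is constant on the arc, so the arc consists of accumulation points of $\mathcal M$.

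The accumulation points form a compact set. If it is nonempty, choose $r$ in it maximizing $\int r$. Moving along the arc increases $\int r$, a contradiction. ∎

*Proof of Proposition 2.4.* By compactness and relabelling, it suffices to fix $B\in\mathcal K$ and $\beta_0\in[0,\beta_*]$, and to treat $\|U-B\|+|\beta-\beta_0|\le\eta$ for some $\eta$ depending on $(B,\beta_0)$.

Let $B$ have $d$ steps, and let $\Pi$ average over them. We identify step functions with vectors in $\mathbb C^d$. Then $P_B(r)=P_B(\Pi r)$ is a polynomial map of $\mathbb C^d$. On the complex $\rho$-neighbourhood $\mathcal O$ of $[0,1]^d$, with $\rho$ small, set
$$s(y)=\sigma(h+\beta_0P_B(y)),\qquad F_0(y)=y-s(y).$$

*Step 1: the zeros of $F_0$ are isolated.* We use Ax's theorem [2]: if holomorphic germs $z_1,\dots,z_l$ of one variable, $l\ge1$, are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(z_1,\dots,z_l,e^{z_1},\dots,e^{z_l})$ has transcendence degree at least $l+1$ over $\mathbb C$.

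Suppose $F_0$ vanishes on a nonconstant holomorphic curve $y$. Then $z=h+\beta_0P_B(y)$ is nonconstant, since $y=\sigma(z)$. Choose a maximal set of $l$ coordinates of $z$ that is independent modulo constants. Every $e^{z_j}$ is algebraic over the field generated by their $l$ exponentials. Every $z_j$ is a rational function of $e^{z_1},\dots,e^{z_d}$. The transcendence degree is thus at most $l$, a contradiction.

*Step 2: reduction to $d$ variables.* Let $\Delta=\beta P_U-\beta_0P_B$. On $\{|r|\le1\}$, (2.2) gives $\|\Delta(r)\|_2\le C\eta$ and an $L^2$ Lipschitz constant $C\eta$. By (2.1), $|\operatorname{Im}\Delta(r)|\le C\|\operatorname{Im}r\|_1$. Also $|\sigma|,|\sigma'|\le1$ on the strip $|\operatorname{Im}z|\le\pi/2$. Hence, for $y\in\mathcal O$ and $\eta\ll\rho$, the map
$$T_y(r)=\sigma\big(h+\beta_0P_B(y)+\Delta(r)\big)$$
is a $\frac12$-contraction of $\{r:|r|\le1,\ \|r-s(y)\|_2\le\rho\}$ into itself.

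Its fixed point $r(y)$ is holomorphic, being a uniform limit of iterates. The map $F(y)=y-\Pi r(y)$ satisfies $|F-F_0|\le C\eta$. If $r$ satisfies (2.3) and $y=\Pi r$, then $\|r-T_y(r)\|_2\le\epsilon$. So $\|r-r(y)\|_2\le2\epsilon$ and $|F(y)|\le C\epsilon$. Since $r(\cdot)$ is Lipschitz on $[0,1]^d$, it remains to cover these points $y$.

*Step 3: counting.* Surround the finitely many zeros of $F_0$ in $[0,1]^d$ by disjoint small complex balls. We have $|F_0|\ge4c$ on their boundaries and on the rest of $[0,1]^d$. Take $\eta$ so small that $|F-F_0|\le c$.

In each ball, $F$ maps $\{|F|<2c\}$ properly onto $\{|w|<2c\}$. By Rouché's theorem it is a branched covering whose degree $j$ is the multiplicity of the zero of $F_0$. For each coordinate $i$, the product
$$g_i(\lambda,w)=\prod_{F(y)=w}(\lambda-y_i),$$
taken with multiplicities, is a monic polynomial in $\lambda$ of degree $j$ with bounded holomorphic coefficients. If $|F(y)|\le C\epsilon$, then
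$$|g_i(y_i,0)|=|g_i(y_i,0)-g_i(y_i,F(y))|\le C\epsilon .$$
So $y_i$ lies within $C\epsilon^{1/j}$ of one of the $j$ roots of $g_i(\cdot,0)$. ∎

## 3. Tame exponential random graphs

Let $V$ be a set of $n-O(1)$ vertices. We identify a function on $\{0,1\}^{\binom V2}$ with its multilinear extension. For a set $F$ of pairs, $\partial_F$ is the mixed derivative and $v(F)$ is the number of vertices covered.

**Definition.** A Hamiltonian $\mathcal H$ is *tame* if, on $[0,1]^{\binom V2}$,
$$|\partial_F\mathcal H|\le C_{|F|}\,n^{2-v(F)}\quad(F\ne\emptyset),\qquad \nabla^2\mathcal H\preceq2I .$$

Only the positive part of the spectrum is required to be small. Constants in this section may depend on the $C_j$. For $X$ with law proportional to $e^{\mathcal H}$, write
$$p_e=\sigma(\partial_e\mathcal H(X)),\qquad \rho_e=p_e(1-p_e),\qquad \bar x=\mathbb EX .$$

**Proposition 3.1.** *Let $\mathcal H$ be tame, possibly with some edges frozen. For every function $f$ of the free edges,*

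*(a) $\operatorname{Var}f\le3\,\mathcal E(f)$, where $\mathcal E(f)=\sum_e\mathbb E[\rho_e(\partial_ef)^2]$;*

*(b) $\|f-\mathbb Ef\|_q\le Cq\,\big\||\nabla f|\big\|_q$ for $q\ge2$;*

*(c) $|\mathbb Ef-f(\bar x)|\le Cn^{-1/2}\sum_e\|\partial_ef\|_\infty$.*

Now give each vertex a label $\lambda_i\in[K]$, and put $y_{ib}(x)=\sum_{j:\lambda_j=b}x_{ij}$. Let $\mathcal H_0$ be tame and invariant under label-preserving permutations. For $\vartheta_i$ in a fixed bounded subset of $\mathbb R^K$, set
$$\mathcal H=\mathcal H_0+\sum_i\vartheta_i\cdot y_i,\qquad \Psi(\vartheta)=\log\sum_xe^{\mathcal H(x)} .$$
The *power sums* over a vertex set $G$ are $\sum_{i\in G}\vartheta_i^\alpha$, for multi-indices $\alpha$.

**Proposition 3.2.** *For each $\gamma>0$ there are integers $D\ge2$ and $R$ with the following property. Let $G$ be a set of vertices with a common label. Suppose that*

- *$\vartheta$ and $\vartheta'$ agree outside $G$, and at $\min(|G|,2R)$ vertices of $G$;*
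- *all $\vartheta_i,\vartheta_i'$ with $i\in G$ lie in one cube of side $O(n^{-\gamma})$;*
- *their power sums over $G$ of degree at most $D$ agree.*

*Then $|\Psi(\vartheta)-\Psi(\vartheta')|\le C$.*

The proof rests on a local statement, proved in Appendix A. For a vertex set $S$ of bounded size, let $z$ be the configuration of the edges disjoint from $S$. Let $Z_S$ be the sum of $e^{\mathcal H}$ over the edges meeting $S$, with $z$ fixed.

**Lemma 3.3.** *We can write $\log Z_S=\sum_{i\in S}\Gamma_i(\vartheta_i;z)+\Lambda(\vartheta_S;z)$. Every derivative in $\vartheta_S$ of fixed positive order is $O(n)$ for $\Gamma_i$ and $O(1)$ for $\Lambda$. Flipping one edge of $z$ changes $\nabla\Gamma_i$ by $O(1/n)$.*

### 3.1. Proofs of results

*Proof of Proposition 3.1.* (a) Put $\mathcal D_ef=(X_e-p_e)\partial_ef$. Then $-\sum_e\mathcal D_e$ generates the Glauber dynamics, with Dirichlet form $\mathcal E$.

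Fix $e\ne e'$ and condition on the other edges. Let $\kappa=\partial_e\partial_{e'}\mathcal H=O(1/n)$, and write
$$\partial_ef=b+g\,(X_{e'}-\mathbb EX_{e'}),\qquad \partial_{e'}f=b'+g\,(X_e-\mathbb EX_e)$$
with constants $b,b',g$. Consider
$$\Delta=\mathbb E\big[\mathcal D_ef\,\mathcal D_{e'}f+\kappa\rho_e\rho_{e'}\,\partial_ef\,\partial_{e'}f\big].$$
This is bilinear in $(b,g)$ and $(b',g)$. Its coefficients are smooth functions of $\kappa$ and of two bounded external fields. At $\kappa=0$ it equals $\rho_e\rho_{e'}g^2$. The coefficient of $bb'$ is $O(\kappa^2)$, because
$$\mathbb E[(X_e-p_e)(X_{e'}-p_{e'})]=-\mathbb E[\rho_e\,\partial_ep_{e'}]=-\kappa\,\mathbb E[\rho_e\rho_{e'}]+O(\kappa^2).$$
Therefore
$$\Delta\ge cg^2-C|\kappa g|(|b|+|b'|)-C\kappa^2|bb'|\ge-C\kappa^2(b^2+b'^2),$$
where $b^2\le C\,\mathbb E[\rho_e(\partial_ef)^2]$, and likewise for $b'$.

Tameness gives $\sum_{e'}\|\partial_e\partial_{e'}\mathcal H\|_\infty^2=O(1/n)$. Sum over pairs, and put $w_e=\rho_e\partial_ef$. Since $\rho_e\le\frac14$,
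$$\mathbb E\Big(\sum_e\mathcal D_ef\Big)^2\ge\Big(1-\frac Cn\Big)\mathcal E(f)-\mathbb E\langle w,\nabla^2\mathcal H\,w\rangle\ge\frac13\mathcal E(f).$$
Applying this to eigenfunctions proves (a).

(b) Let $\mathbb Ef=0$, and let $X^e$ be $X$ with $e$ flipped. For any $g$ we have $\mathcal E(g)\le\sum_e\mathbb E(g(X)-g(X^e))_+^2$. Apply (a) to $g=f_+^{q/2}$ and use Hölder's inequality. This gives
$$\|f_+\|_q\le\|f_+\|_{q/2}+Cq\,\big\||\nabla f|\big\|_q .$$
Iterate over powers of two, and repeat for $-f$.

(c) Write $f(X)-f(\bar x)=\sum_e(X_e-\bar x_e)g_e$, where $g_e=\int_0^1\partial_ef(\bar x+u(X-\bar x))\,du$. By multilinearity $g_e$ does not depend on $X_e$, so the expectation is $\sum_e\mathbb E[(p_e-\bar x_e)g_e]$. Finally $\mathbb Ep_e=\bar x_e$, and $\operatorname{Var}p_e=O(1/n)$ by (a). ∎

*Proof of Proposition 3.2.* Take $D=\max(2,\lceil2/\gamma\rceil)$. We first draw two consequences from Lemma 3.3.

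(i) *Let $S\subset G$ have bounded size. Changing $\vartheta_S$ within the cube, while keeping its power sums of degree at most $D$, changes $\Psi$ by $O(1/n)$.*

Indeed, $\log Z_S$ is symmetric in the $\vartheta_i$, $i\in S$. Expand it to degree $D$ about the point where all of them equal the centre of the cube. The Taylor polynomial is symmetric, so it is a function of these power sums. The remainder is $O(n^{1-\gamma(D+1)})=O(1/n)$, uniformly in $z$. Now sum over $z$.

(ii) *For $i\ne j$, the mixed derivatives of $\Psi$ in $\vartheta_i$ and $\vartheta_j$ are $O(1)$.*

With $S=\{i,j\}$, such a derivative equals
$$\mathbb E[\partial_i\partial_j\Lambda]+\operatorname{Cov}(\partial_i\log Z_S,\ \partial_j\log Z_S),$$
where the averages are over $z$. We have $\partial_i\log Z_S=\partial_i\Gamma_i+O(1)$. This has variance $O(1)$, by Proposition 3.1(a) and the last claim of Lemma 3.3.

Next rescale the cube to $[0,1]^K$, and let $\chi(u)=(u^\alpha)_{1\le|\alpha|\le D}\in\mathbb R^d$. The partial derivatives of $\chi$ at interior points span $\mathbb R^d$, since a nonconstant polynomial has nonzero gradient. So $\sum_{i\le d}\chi(u_i)$ is a submersion at some interior point. Taking many copies of that point gives $R$ and $u^0\in([0,1]^K)^R$ with the following property: every vector within sup-distance $d$ of $\sum_i\chi(u_i^0)$ equals $\sum_{i\le R}\chi(u_i)$ for some $u_i\in[0,1]^K$. We call $R$ vertices of $G$ carrying the values $u^0$ a *reservoir*.

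Suppose first that $\vartheta$ and $\vartheta'$ share a reservoir. The Steinitz lemma [13] says that vectors of norm at most $1$ in $\mathbb R^d$ with sum zero can be ordered so that all partial sums have norm at most $d$. Apply it to the vectors $\chi(\vartheta_i')-\chi(\vartheta_i)$. Change $\vartheta_i$ to $\vartheta_i'$ in the resulting order, each time adjusting the reservoir to keep the power sums fixed. At the last step the reservoir can be returned to $u^0$. Each step involves $R+1$ vertices, so by (i) the total change in $\Psi$ is $O(1)$.

In general, there is nothing to prove if $|G|\le2R$. Otherwise take disjoint $R$-sets $S_1,S_2\subset G$ on which $\vartheta=\vartheta'$. Let $\vartheta^1,\vartheta^2,\vartheta^{12}$ be obtained from $\vartheta$ by placing $u^0$ on $S_1$, on $S_2$, and on both. By (ii),
$$\Psi(\vartheta)=\Psi(\vartheta^1)+\Psi(\vartheta^2)-\Psi(\vartheta^{12})+O(1),$$
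and similarly for $\vartheta'$. The reservoir case applies to each of the three terms. ∎

## 4. The tilt and its efficiency

### 4.1. States, tilts and strata

We fix a small $\delta>0$, then a large integer $a$, then a large $L$, as specified in the proof of Proposition 4.1. Put $K=2^a$. A *state* $\mathfrak s$ consists of:

- a set $A$ of $a$ anchors, with complement $V=[n]\setminus A$;
- the values of all pairs meeting $A$, which give each $i\in V$ a label $\lambda_i\in\{0,1\}^A\cong[K]$;
- a symmetric $K\times K$ matrix $B$ with entries in $\{0,\frac1a,\dots,1\}$;
- observations $\theta_i\in([-n,2n]\cap\mathbb Z)^K$ for $i\in V$.

For a graph $x$ agreeing with $\mathfrak s$ at the anchors, let
$$N=(x_{ij}-B_{\lambda_i\lambda_j})_{i,j\in V},\qquad q(x)=n^{-4}\operatorname{tr}N^4 .$$
The function $q$ is convex. Fix a smooth $\chi_0:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,3\delta]$ and to $0$ on $[4\delta,\infty)$. Fix a smooth convex $\psi$ vanishing on $(-\infty,2\delta]$, with $\psi',\psi''\ge1$ on $[3\delta,4\delta]$. Both can be built from exponentials. Let $g$ be the probability mass function on $\mathbb Z$ proportional to $e^{-Lu^2/n}$. Define
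$$\tilde\tau=\chi_0(q)\,\tau,\qquad w_{\mathfrak s}(x)=\mathbb P_{n,p}(x)\,e^{-Ln^2\psi(q(x))}\prod_{i\in V,\,b\in[K]}g\big(\theta_{ib}-y_{ib}(x)\big),$$
with $w_{\mathfrak s}=0$ on graphs that disagree with $\mathfrak s$.

For $\beta\in[0,\beta_*]$, the *pinned tilt* is
$$\mathbb Q_{\mathfrak s,\beta}(x)=\frac{w_{\mathfrak s}(x)\,e^{\beta(\tilde\tau(x)-k)}}{Z(\mathfrak s,\beta)},$$
where $Z(\mathfrak s,\beta)$ is the normalizing constant. Let $\zeta(\mathfrak s)$ be the minimum of $Z(\mathfrak s,\beta)$ over the grid $\beta\in\{j\beta_*/n^2:0\le j\le n^2\}$.

**Proposition 4.1.** *The constants $\delta,a,L$ can be chosen so that the Hamiltonians of all $\mathbb Q_{\mathfrak s,\beta}$ are uniformly tame, and so that for every graph $x$ the number $n(x)$ of pairs $(A,B)$ with $q(x)\le\delta$ is positive.*

We split the rare event among the states. For $x$ agreeing with $\mathfrak s$, set
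$$\omega_{\mathfrak s}(x)=\mathbb P_{n,p}(x)\,\frac{\mathbf 1\{\tau(x)\ge k,\ q(x)\le\delta\}}{n(x)}\prod_{i,b}\frac{g(\theta_{ib}-y_{ib}(x))}{\sum_{u=-n}^{2n}g(u-y_{ib}(x))},$$
and set $\omega_{\mathfrak s}(x)=0$ otherwise. Put $|\omega_{\mathfrak s}|=\sum_x\omega_{\mathfrak s}(x)$. Each denominator in the product is $1-O(e^{-cn})$, so for all $\beta\in[0,\beta_*]$,
$$\sum_{\mathfrak s}\omega_{\mathfrak s}=\mathbb P_{n,p}\,\mathbf 1_{\{\tau\ge k\}},\qquad \omega_{\mathfrak s}\le2Z(\mathfrak s,\beta)\,\mathbb Q_{\mathfrak s,\beta}.\tag{4.1}$$

Take $M$ from Proposition 2.4, put $\gamma=\min(\frac1{4M},\frac1{10K})$, and take $D,R$ from Proposition 3.2. Partition $[-n,2n]^K$ into cubes of side $n^{1-\gamma}$. The *groups* of $\mathfrak s$ are the classes of vertices having the same label and observations in the same cube. Their number satisfies $J(\mathfrak s)\le J_*=O(n^{1/10})$.

The *code* of $\mathfrak s$ records $A$, $B$ and the edges inside $A$. For each group it also records the label, the cube, the size, the observations of the first $2R$ vertices, and the power sums of the observations up to degree $D$. A *stratum* is the set of states with a given code.

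**Proposition 4.2.** $\sum_{\mathfrak s}\zeta(\mathfrak s)\le n^C\mu_n$.

**Proposition 4.3.** *If $\mathfrak s$ and $\mathfrak s'$ lie in the same stratum, then $\zeta(\mathfrak s)\le e^{CJ(\mathfrak s)}\zeta(\mathfrak s')$.*

**Proposition 4.4.** *With $M'=MK2^K$, we have $\sum_{J(\mathfrak s)>M'}|\omega_{\mathfrak s}|\le n^Ce^{-n^{1/8}}\mu_n$.*

### 4.2. The estimator

The following standard consequence of rapid mixing is proved in Appendix A.

**Lemma 4.5.** *Given $(\mathfrak s,\beta)$, one can generate in polynomial time a graph $X$ and a number $\hat Z\ge0$ such that, for all $f\ge0$,*
$$\mathbb E[\hat Zf(X)]=Z(\mathfrak s,\beta)\,\mathbb Q_{\mathfrak s,\beta}(f),\qquad \mathbb E[\hat Z^2f(X)]\le CZ(\mathfrak s,\beta)^2\,\mathbb Q_{\mathfrak s,\beta}(f).$$

A code with $J$ groups is a list of $O(J)$ integers of polynomial size, with the groups in a fixed order. So there are at most $n^{C_1J}$ candidate codes.

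The stratum of a candidate can be counted exactly, and sampled uniformly, in time $n^{C_2J}$. To do this, run through the vertices of $V$ in order, choosing $(\lambda_i,\theta_i)$ for each. Use dynamic programming on the current size and power sums of each group, enforcing the prescribed observations for its first $2R$ vertices.

One run of the scheme is as follows.

1. Choose $J\in\{1,\dots,J_*\}$ with probability proportional to $n^{-C_2J}$, and then a uniform candidate code with $J$ groups. If its stratum is empty, return $Y=0$ and any graph. Otherwise draw a uniform state $\mathfrak s$ from it. Let $\varpi(\mathfrak s)$ be the overall probability of drawing $\mathfrak s$.
2. For each $\beta$ in the grid, estimate $Z(\mathfrak s,\beta)$ within a factor $2$, with failure probability at most $e^{-n^3}$, using Lemma 4.5 and a median of means. Select the $\beta$ with the smallest estimate.
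3. Apply Lemma 4.5 with fresh randomness, and return $X$ together with
$$Y=\frac{\hat Z}{\varpi(\mathfrak s)}\cdot\frac{\omega_{\mathfrak s}(X)}{w_{\mathfrak s}(X)\,e^{\beta(\tilde\tau(X)-k)}}.$$

Every quantity in the last line is computable: $\varpi(\mathfrak s)$ comes from Step 1, and $n(X)$ from enumerating the $O(n^a)$ pairs $(A,B)$.

### 4.3. Proofs of results

*Proof of Proposition 4.1.* Up to a constant, the Hamiltonian is the restriction to $\{0,1\}^{\binom V2}$ of the smooth function
$$\mathcal F=h\sum_ex_e+\beta\chi_0(q)\tau-Ln^2\psi(q)-\frac Ln\sum_{i,b}(y_{ib}-\theta_{ib})^2 .$$

Consider the bounded functions whose derivative along any multiset $F$ of pairs is $O(n^{-v(F)})$, with an extra factor $1/n$ if some pair is repeated. This class is closed under products and under composition with smooth functions. Counting free indices shows that it contains $n^{-2}\tau$, $q$ and $n^{-3}\sum(y_{ib}-\theta_{ib})^2$. So it contains $n^{-2}\mathcal F$.

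Derivatives of the multilinear extension are averages of derivatives of $\mathcal F$, so the first tameness condition holds. The extra factor $1/n$ shows that, at each vertex of the cube, the two Hessians differ by a matrix with absolute row sums $O(1/n)$. It therefore suffices to prove $\nabla^2\mathcal F\preceq I$.

We claim that, with $C_H$ depending only on $H$,
$$|\nabla^2\tau[\xi,\xi]|\le\big(C_Hq^{1/4}+O(1/n)\big)|\xi|^2+\frac{C_HK}n\sum_{i,b}y_{ib}(\xi)^2.\tag{4.2}$$
Up to an error $O(|\xi|^2/n)$, the form $\nabla^2\tau[\xi,\xi]$ is a sum, over pairs of edges of $H$, of $n^2$ times the density of $H$ on $V$ with $\xi$ on those two edges and $x$ elsewhere.

- If the two edges are disjoint, replace $x$ by the block matrix on all other edges.
- If they share a vertex $u$, fix the image of $u$ and make the replacement on all edges avoiding $u$.

In each application of the replacement estimate, each of the two test functions contains at most one factor $\xi$. The total error is therefore at most $C_H(\|N\|/n)|\xi|^2\le C_Hq^{1/4}|\xi|^2$. What remains is at most $n^{-2}(\sum_{i,b}|y_{ib}(\xi)|)^2$ in the first case, and $n^{-1}\sum_i(\sum_b|y_{ib}(\xi)|)^2$ in the second. The Cauchy–Schwarz inequality gives (4.2).

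Choose $\delta$ with $\beta_*C_H(4\delta)^{1/4}\le\frac14$. The terms of $\beta\nabla^2(\chi_0(q)\tau)[\xi,\xi]$ that differentiate $\chi_0$ vanish unless $q\in[3\delta,4\delta]$. Since $\tau\le n^2$, $|\nabla\tau\cdot\xi|\le Cn|\xi|$ and $q$ is convex, they sum to at most
$$\tfrac12|\xi|^2+Cn^2\big(\nabla^2q[\xi,\xi]+(\nabla q\cdot\xi)^2\big).$$
For large $L$, the Hessian of $-Ln^2\psi(q)$ absorbs the second term here. The Hessian of the pinning term absorbs the last term of (4.2). Hence $\nabla^2\mathcal F\preceq I$.

It remains to choose $a$, which is done before $L$. Sample $a$ independent uniform columns $x_j$ of $x$. The average of the matrices $x_jx_j^{\mathsf T}$ has mean $x^2/n$, and mean squared Frobenius error at most $n^2/a$. Fix a sample achieving this bound, and enlarge it to $a$ distinct anchors.

Let $\Pi$ project onto the vectors that are constant on the resulting label classes. It fixes the sampled columns, so $\|(I-\Pi)x\|^2\le n^2/\sqrt a$. Thus $\|x-\Pi x\Pi\|\le2na^{-1/4}$. Rounding the block densities gives $B$ with $\|N\|\le3na^{-1/4}$. Then $q\le\|N\|^2/n^2\le9/\sqrt a$, which is at most $\delta$ for large $a$. ∎

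*Proof of Proposition 4.2.* Put $\rho(\mathfrak s)=\sum_xw_{\mathfrak s}(x)e^{-\beta_*(k-\tilde\tau(x))_+}$. We have $\tilde\tau\le\tau$, and $g$ sums to one. So Lemma 2.2 gives $\sum_{\mathfrak s}\rho(\mathfrak s)\le Cn^a\mu_n$.

Rounding $\beta$ to the grid changes $Z$ by a bounded factor. It therefore suffices to find $\beta\in[0,\beta_*]$ with $Z(\mathfrak s,\beta)\le Cn^2\rho(\mathfrak s)$.

If $\mathbb Q_{\mathfrak s,0}(\tilde\tau\ge k)\ge\frac12$, take $\beta=0$. If $\mathbb Q_{\mathfrak s,\beta_*}(\tilde\tau\ge k)\le\frac12$, take $\beta=\beta_*$. In both cases $Z\le2\rho$.

Otherwise continuity gives $\beta$ with $\mathbb Q_{\mathfrak s,\beta}(\tilde\tau\ge k)=\frac12$. Apply Proposition 3.1(a) to the indicator of this event. One flip changes $\tilde\tau$ by $O(1)$, so
$$\mathbb Q_{\mathfrak s,\beta}(|\tilde\tau-k|\le C)\ge cn^{-2}.$$
On this last event the summands defining $Z$ and $\rho$ are comparable. ∎

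*Proof of Proposition 4.3.* Permute $V$, preserving the order within each group, so that the two states have the same groups. This does not change $Z$.

Expand the squares in the pinning term. The part $\frac Ln\sum\theta_{ib}^2$ is determined by the code, as is the weight of the frozen edges. What remains has the form of Proposition 3.2, with $\vartheta=2L\theta/n$ and $\mathcal H_0$ the Hamiltonian at $\theta=0$. Change the observations one group at a time. Each change alters $\log Z(\mathfrak s,\beta)$ by $O(1)$, uniformly in $\beta$. ∎

*Proof of Proposition 4.4.* Take $\eta$ from Proposition 2.4. Let $\mathcal A_{\mathfrak s}$ be the set of graphs with
$$q(x)\le\delta,\qquad \delta_\square(x,\mathcal K)\le\eta/2,\qquad \max_{i,b}|y_{ib}(x)-\theta_{ib}|\le n^{2/3}.$$
By Lemma 2.1 and the tails of $g$, we have $\sum_{\mathfrak s}\omega_{\mathfrak s}(\mathcal A_{\mathfrak s}^c)\le e^{-n^{1/8}}\mu_n$. By (4.1) and Proposition 4.2, it is enough to prove that for every $\beta$,
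$$\mathbb Q_{\mathfrak s,\beta}(\mathcal A_{\mathfrak s})>e^{-n^{1/8}}\quad\Longrightarrow\quad J(\mathfrak s)\le M'.$$

Work under $\mathbb Q_{\mathfrak s,\beta}$, with Hamiltonian $\mathcal H$ and mean matrix $\bar x$. The functions
$$\partial_e\mathcal H,\qquad \partial_e\tau,\qquad y_{ib}/n,\qquad n^{-4}\operatorname{tr}(X-\bar x)^4$$
all have gradients of norm $O(n^{-1/2})$. By Proposition 3.1(b), all are within $n^{-1/3}$ of their means with probability at least $1-e^{-cn^{1/6}}$. So this holds at some $x\in\mathcal A_{\mathfrak s}$.

Proposition 3.1(c) gives $\mathbb E\,\partial_e\tau=\partial_e\tau(\bar x)+O(n^{-1/2})$. Applied to the nondegenerate four-cycles, it also gives $n^{-4}\mathbb E\operatorname{tr}(X-\bar x)^4=O(n^{-1/2})$. Hence $\|x-\bar x\|=o(n)$, and $\delta_\square(\bar x,\mathcal K)\le\eta$.

At $x$ and its neighbours the cutoffs are inactive. So $\partial_e\mathcal H(x)=h+\beta\partial_e\tau(x)+O(n^{-1/3})$. For every free edge $e$ we obtain
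$$\bar x_e=\mathbb E\,\sigma(\partial_e\mathcal H)=\sigma\big(h+\beta\,\partial_e\tau(\bar x)\big)+O(n^{-1/3}).$$
By (2.1), each row $\bar x_i$ with $i\in V$ satisfies (2.3) with $U=\bar x$ and $\epsilon=O(n^{-1/3})$. These rows therefore lie in $M$ balls of radius $O(n^{-1/(3M)})$.

Finally, $\theta_{ib}=y_{ib}(\bar x)+O(n^{2/3})$. So the $\theta_i$ lie in $M$ balls of radius $o(n^{1-\gamma})$. Each ball meets at most $2^K$ cubes, which gives $J(\mathfrak s)\le M'$. ∎

*Proof of Theorem 1.1.* Consider one run. Step 1 has expected cost $O(J_*n^{C_2})$, and Steps 2 and 3 take polynomial time. Whichever $\beta$ is selected, Lemma 4.5 gives
$$\mathbb E[Yf(X)]=\sum_{\mathfrak s}\sum_x\omega_{\mathfrak s}(x)f(x).$$
By (4.1), this is (a).

The values $Z(\mathfrak s,\beta)$ for different $\beta$ differ by factors of at most $e^{Cn^2}$. So the selected $\beta$ satisfies $\mathbb E[Z(\mathfrak s,\beta)\mid\mathfrak s]\le5\zeta(\mathfrak s)$. The second factor in the definition of $Y$ is at most $2$ by (4.1). Lemma 4.5 therefore gives
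$$\mathbb EY^2\le C\sum_{\mathfrak s}\frac{\zeta(\mathfrak s)}{\varpi(\mathfrak s)}\,|\omega_{\mathfrak s}| .$$

Let $\mathcal S$ be the stratum of $\mathfrak s$, and let $J=J(\mathfrak s)$. Then $\varpi(\mathfrak s)\ge n^{-CJ}/|\mathcal S|$. By Propositions 4.3 and 4.2,
$$|\mathcal S|\,\zeta(\mathfrak s)\le e^{CJ}\sum_{\mathfrak s'\in\mathcal S}\zeta(\mathfrak s')\le n^{CJ}\mu_n .$$
Splitting at $J=M'$ and using Proposition 4.4, we get
$$\mathbb EY^2\le\big(n^{CM'}+n^{CJ_*}e^{-n^{1/8}}\big)\mu_n^2\le n^{C_3}\mu_n^2,$$
because $J_*\log n=o(n^{1/8})$.

Now perform $\lceil n^{C_3}\varepsilon^{-2}\rceil$ independent runs. Return the average of their weights as $Y$, and one of their graphs, chosen with probability proportional to its weight, as $X$. If all weights vanish, return any graph. This preserves (a) and gives (b). For $0\le f\le1$,
$$\big|\mathbb Ef(X)-\mathbb E[Yf(X)]/\mu_n\big|\le\mathbb E|1-Y/\mu_n|\le\varepsilon,$$
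which is (c). ∎

## Appendix A. Auxiliary proofs

### Proof of Lemma 3.3

*Step 1: separating the rows.* Let $V'=V\setminus S$. Write $x_i\in\{0,1\}^{V'}$ for the row of $i\in S$, and $u$ for the edges inside $S$. Subtract from $\mathcal H$ its value when all edges meeting $S$ are absent; this value does not depend on $\vartheta_S$. Let $\mathcal H_i(x_i)$ be the result when all edges meeting $S$ other than those of $x_i$ are absent. Write
$$\mathcal H=\sum_{i\in S}\mathcal H_i(x_i)+U(u,x).$$
Then $|\partial_F\mathcal H_i|\le Cn^{1-|F|}$ and $\nabla^2\mathcal H_i\preceq2I$.

For a set $F$ of edges between $S$ and $V'$, let $c(F)$ be the number of vertices of $V'$ that it covers. Switch the edges on one at a time. This expresses $U$ as a sum of first derivatives of $\mathcal H$ along edges inside $S$, and of second derivatives along pairs of edges from different rows. Every such term involves two vertices of $S$, so tameness gives
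$$|\partial_FU|\le Cn^{-c(F)},\quad\text{including for }F=\emptyset.\tag{A.1}$$
The function $U$ depends on $\vartheta_S$ only through a term linear in $\vartheta_S$ and $u$.

*Step 2: the mean field.* Let $\Gamma_i$ be the maximum over $m\in[0,1]^{V'}$ of $\mathcal H_i(m)$ plus the entropy of the Bernoulli product measure with mean $m$. This objective has Hessian at most $-2I$. Its unique maximizer $m=m_i$ solves $m=\sigma(\nabla\mathcal H_i(m))$, and its coordinates are bounded away from $0$ and $1$.

Put
$$T=\operatorname{diag}\Big(\frac1{m(1-m)}\Big)-\nabla^2\mathcal H_i(m)\succeq2I .$$
The entries of $\nabla^2\mathcal H_i$ are $O(1/n)$. So if $Tw=b$, then
$$\|w\|_\infty\le\|b\|_\infty+Cn^{-1/2}|w|\le C\|b\|_\infty .$$
Thus $T^{-1}$ is bounded on $\ell^\infty$, and by symmetry on $\ell^1$.

Differentiating the equation for $m$ repeatedly shows that all its $\vartheta$-derivatives are bounded in $\ell^\infty$. Since
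$$\partial\Gamma_i/\partial\vartheta_{ib}=\sum_{j\in V':\lambda_j=b}m_{ij},$$
the derivatives of $\Gamma_i$ are $O(n)$. Varying one coordinate of $z$ continuously changes $\nabla\mathcal H_i$ at rate $O(1/n)$ in $\ell^1$. The same then holds for $m$, which proves the last claim of the lemma.

*Step 3: fluctuations of one row.* Let $X$ have law $\pi_i\propto e^{\mathcal H_i}$, with mean $\bar x$, and put $\xi=X-m$. Write $f\prec b$ if $\|f\|_q\le C_qb$ for every $q$.

By Proposition 3.1(a) and (c), $\bar x_e=\sigma(\partial_e\mathcal H_i(\bar x))+O(n^{-1/2})$. Strong concavity then gives $|\bar x-m|=O(1)$. With Proposition 3.1(b) and (c), it follows that for multilinear $f$,
$$\max_e\|\partial_ef\|_\infty=O(1/n)\quad\Longrightarrow\quad f(X)-f(m)\prec n^{-1/2}.\tag{A.2}$$

Let $Q(\xi)$ be multilinear, with $Q(0)=0$, $\nabla Q(0)=0$, and $|\partial_FQ|\le Cn^{1-|F|}$ for $|F|\ge2$. We claim that
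$$\partial_eQ(\xi)\prec n^{-1/2},\qquad Q(\xi)\prec1.\tag{A.3}$$
By (A.2), $(\partial_eQ)(s\xi)\prec n^{-1/2}$ uniformly in $s\in[0,1]$, and also $p_e-m_e\prec n^{-1/2}$. Proposition 3.1(b) now gives $Q-\mathbb EQ\prec1$. As in the proof of Proposition 3.1(c),
$$\mathbb EQ=\sum_e\int_0^1\mathbb E\big[(p_e-m_e)(\partial_eQ)(s\xi)\big]\,ds=O(1).$$
This proves (A.3).

*Step 4: the remainder.* Let $\nu=\bigotimes_e\nu_e$ be the law of $X-m$ when the edges between $S$ and $V'$ are independent with means $m=(m_i)_{i\in S}$. Put
$$\mathcal R_i(\xi)=\mathcal H_i(m_i+\xi)-\mathcal H_i(m_i)-\nabla\mathcal H_i(m_i)\cdot\xi,\qquad \Xi=\sum_i\mathcal R_i(\xi_i)+U(u,m+\xi).$$
The mean field equation gives the exact identity
$$e^\Lambda=\sum_u\int e^\Xi\,d\nu,$$
up to a factor independent of $\vartheta_S$. It suffices to show that each $\vartheta$-derivative of $\int e^\Xi d\nu$ is at most a constant times $\int e^\Xi d\nu$.

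Since $U$ is bounded, the normalization of $e^\Xi\nu$ is within a bounded factor of $\bigotimes_i\pi_i$. So we may use $\prec$ for this measure. Let $\partial_\vartheta^j$ denote any derivative of order $j$ at fixed $\xi$. By Step 2 and the chain rule, $\partial_\vartheta^j\mathcal R_i$ satisfies the hypotheses on $Q$, and $\partial_\vartheta^j[U(u,m+\xi)]$ satisfies (A.1). Hence
$$\partial_F\partial_\vartheta^j\Xi\prec n^{-c(F)/2}\qquad\text{unless }F=\emptyset\text{ and }j=0.\tag{A.4}$$

The measure $\nu_e$ has mass one and mean zero for every $\vartheta$. So for $j\ge1$ the functional $\partial_\vartheta^j\nu_e$ annihilates affine functions, and
$$|\partial_\vartheta^j\nu_e(f)|\le C\max_{2\le l\le j+1}\ \sup_{[-m_e,\,1-m_e]}|f^{(l)}| .$$

By the Leibniz rule, $\partial_\vartheta^j\int e^\Xi d\nu$ is therefore bounded by a sum over sets $F$ of at most $j$ edges. The term for $F$ is the integral of the absolute value of a derivative of $e^\Xi$ in which every edge of $F$ is differentiated at least twice, maximized over the coordinates in $F$.

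Such a derivative is $e^\Xi$ times a sum of products of factors $\partial_{F_l}\partial_\vartheta^{j_l}\Xi$. Because $\Xi$ is multilinear, each edge of $F$ lies in at least two of the sets $F_l$. Thus $\sum_lc(F_l)\ge2c(F)$, and by (A.4) each product is $\prec n^{-c(F)}$.

Maximizing over the coordinates in $F$ costs only a constant factor. Indeed, each factor is multilinear and so is extremal at a vertex, while changing boundedly many coordinates changes $e^\Xi$ and $\nu$ by bounded factors. There are $O(n^c)$ sets $F$ with $c(F)=c$, so the total is $O(1)\int e^\Xi d\nu$. ∎

### Proof of Lemma 4.5

Write $w_{\mathfrak s}e^{\beta(\tilde\tau-k)}=e^{\mathcal H}$, so that $|\mathcal H|\le Cn^2$. For $0\le j\le I=n^4$, let $\pi_j\propto e^{j\mathcal H/I}$. All these Hamiltonians are tame. By Proposition 3.1(a), the transition kernel $P_j$ given by $n^5$ Glauber updates for $\pi_j$ satisfies $P_j(x,x')\le(1+1/I)\,\pi_j(x')$.

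Draw $X_0$ uniformly, and then $X_j\sim P_j(X_{j-1},\cdot)$. Return
$$X=X_I,\qquad \hat Z=2^{\binom{|V|}2}\exp\Big(\frac1I\sum_{j<I}\mathcal H(X_j)\Big).$$
The first identity follows by induction on $j$, since $P_j$ preserves $\pi_j$.

For the second, replace each $P_j$ by $\pi_j$, at a total cost of a factor $e$. Since $|\mathcal H/I|\le Cn^{-2}$,
$$\pi_j(e^{2\mathcal H/I})\le(1+Cn^{-4})\,\pi_j(e^{\mathcal H/I})^2 .$$
Finally, $2^{\binom{|V|}2}\prod_{j<I}\pi_j(e^{\mathcal H/I})$ telescopes to $Z(\mathfrak s,\beta)$. ∎
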